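\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\def\RR{\mathbb{R}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\P{\mathcal{P}}
\def\O{\mathcal{O}}
\def\FF{\mathcal{F\!F}}
\def\gen#1{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Prime tridendriform operations]{Prime tridendriform operations\\
and the set-operads they generate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the whole set-operad underlying the tridendriform operad, up to
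scalars and over any field. Call an operation prime if it is not a composite
of operations of smaller arity. For every set of primes, and in particular for
every set of binary operations, we present the set-operad that it generates by
explicit quadratic relations, describe its elements by decorated red and white
trees, and prove that it is Koszul. A theorem of Chapoton, Hivert and Novelli
is the case of four binary operations. The same results hold for symmetric
operads. Primality cannot be dropped: the closure of a finite set of operations
can fail to be finitely presented, it can have a transcendental generating
series, and its freeness is undecidable.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

A collection of elements of a linear operad generates a set-operad, its closure
under composition. To describe this closure, one has to decide which composites
of the chosen elements are equal. A linear presentation does not settle the
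question, because a combination of linear relations may turn out to be an
equality between two monomials. We study this problem for the tridendriform
operad.

Chapoton, Hivert and Novelli \cite{CHN} solved it for four operations: the
generators $\prec$, $\circ$, $\succ$ and their sum $\odot$. Their main theorem
states that the closure, which they realize as an operad $\FF_4$ of formal
fractions, is presented by eight quadratic relations and is isomorphic to an
operad of red and white trees. They also show that it is Koszul, describe its
symmetric version by labelled trees, and sketch an extension $\FF_6$ with six
generators. Chapoton had earlier presented the closure of $\prec,\succ,\odot$,
which gives noncrossing plants \cite{Ch} and, in the symmetric case, shrubs
\cite{Arb}.

The closest later works enlarge the ambient operad. Chapoton and Giraudo
\cite{CG} study an operad of bicolored noncrossing configurations and its
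sub-operads on two generators. Giraudo \cite{Gi} presents the operads of
noncrossing cliques over unitary magmas, proves that they are Koszul, and
realizes $\FF_4$ inside one of them. These results concern non-symmetric
operads, and do not deal with arbitrary tridendriform operations.
\bigskip

Our main result, Theorem~\ref{main}, replaces the four operations by an
arbitrary set $S$ of prime operations, of any arities. We give one list of
quadratic relations, and prove that the closure of $S$ is presented by those
which involve only elements of $S$. They form a Gr\"obner basis, and the
closure is described by decorated red and white trees. When $S$ contains all
primes, the closure is the whole tridendriform operad up to scalars, so the
list accounts for every equality between composites of nonzero tridendriform
operations.

Theorem~\ref{mainsym} is the symmetric counterpart. It includes a presentation
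of the symmetric operad of red and white trees, which is not given in
\cite{CHN}, and the Koszulness of this operad and of the operad of shrubs.

One would like the closure of \emph{every} finite set of operations to have a
finite presentation and an algebraic generating series. Theorem~\ref{wild}
disproves both statements. Finite presentation already fails with generators
of arity at most three.

Instead of fractions, we use functions on weak orders. Our strategy is borrowed
from the modular decomposition of graphs and Boolean functions \cite{MR}, which
M\'endez has formulated for set-operads \cite{Me}. The new point is the analysis
of overlapping modules of tridendriform operations.
\bigskip

The sections are as follows.

Section 1 fixes the vocabulary and the model by functions.

Section 2 introduces modules and studies how they overlap.

Section 3 sorts the primes into three colors and lists their relations.

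Section 4 defines the decorated trees and proves the main theorem.

Section 5 computes generating series and treats special cases, including the
whole dendriform operad.

Section 6 deals with symmetric operads.

Section 7 contains the counterexamples for generators that are not prime.

\section{Background}

\subsection{Operads}

Operads are non-symmetric unless stated otherwise. Composition is written
$F(G_1,\dots,G_k)$, and the sets of inputs of the $G_j$ are the \emph{blocks}
of this composite. The elements of a free set-operad are called \emph{words},
and the generator at the root of a word is its \emph{top}. A set-operad is
\emph{Koszul} if its linearization over $\mathbb{Q}$, graded by the number of
generators, is Koszul. We shall use the following standard criterion.

\begin{proposition}[\cite{DK,Ho}]\label{criterion}
Let $\O$ be a non-symmetric or shuffle set-operad with generators of arity at
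least two. Fix a well-order on the words of each arity, compatible with
composition. Consider a family of relations $w=w'$ holding in $\O$, where
$w>w'$ are words with two vertices. If the words containing no left-hand side
have distinct values in $\O$, then these relations present $\O$ and form a
Gr\"obner basis, and $\O$ is Koszul. A symmetric operad is Koszul if its
underlying shuffle operad satisfies these hypotheses.
\end{proposition}

Our generating sets may be infinite. This is harmless: the operads concerned
are directed unions of finitely generated ones of the same kind, and bar
homology commutes with directed unions.

\subsection{The tridendriform operads as operads of functions}

Fix a field $K$. Let $I$ be a finite nonempty set. The \emph{shape} of a point
$t\in\RR^I$ is the family of the signs of the differences $t_i-t_j$. We write
$t_B$ for the restriction of $t$ to $B\subseteq I$. Every shape is represented
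by points with a prescribed maximum $z$ and with all coordinates as close to
$z$ as we wish. Passing to such a point is called \emph{squeezing at $z$}.

Let $\C(I)$ be the space of functions $\RR^I\to K$ that depend only on the
shape. These spaces form a symmetric operad, with
\begin{equation}\label{comp}
F(G_1,\dots,G_k)(t)=F(\max t_{B_1},\dots,\max t_{B_k})\prod_{j=1}^k G_j(t_{B_j}),
\end{equation}
where $B_1,\dots,B_k$ are the blocks.

When $I$ is totally ordered, the \emph{profile} of $t$ records, for each
interval $B$ of $I$, the set of places where $t_B$ is maximal. Let
$\T(I)\subseteq\C(I)$ consist of the functions that depend only on the profile.
If the blocks are consecutive intervals, the profile of $t$ determines the
profiles of all the arguments in \eqref{comp}. So $\T$ is a non-symmetric operad.

Let $\prec$, $\circ$, $\succ$ be the indicator functions of $t_1>t_2$,
$t_1=t_2$, $t_1<t_2$. Their sum $\odot$ is the constant $1$. For $\tau\in K$, put
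\[
{\prec_\tau}={\prec}+\tau\,\circ,\qquad {\succ_\tau}={\succ}+\tau\,\circ .
\]
The next statement is a form of the realization by packed words \cite{NT,MNT}.

\begin{proposition}\label{model}
The operad $\T$ is the tridendriform operad, and $\C$ is the commutative
tridendriform operad.
\end{proposition}

\begin{proof}
The defining relations hold pointwise. A profile consists of the places
$i_1<\dots<i_r$ of the maximum, together with arbitrary profiles on the $r+1$
gaps. Profiles are thus planar trees. The indicator of a profile is
\[
T_0\succ\bigl((x_{i_1}\prec T_1)\circ\dots\circ(x_{i_r}\prec T_r)\bigr),
\]
where the $T_j$ are the indicators for the gaps and empty gaps are omitted.
Likewise, the indicator of a shape is $(x_{i_1}\circ\dots\circ x_{i_r})\prec T$,
where $T$ is the indicator of the shape of the other coordinates. So $\T$ and
$\C$ are quotients of the two operads. These have bases indexed by planar trees
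\cite{LR} and by ordered set partitions \cite{LoQS}, so the dimensions agree.
\end{proof}

In \eqref{comp}, the maxima and the shapes of the $t_{B_j}$ can be chosen
independently. A composite of nonzero functions is therefore nonzero, and the
nonzero functions modulo $K^\times$ form set-operads $\overline\T$ and
$\overline\C$. From now on, \emph{operations} are nonzero and are considered up
to scalars. The closure of a set $S$ of operations is denoted by $\gen S$.
Scalars are restored in Note~\ref{scalars}.

\section{Modules and prime operations}

We treat two settings together. In the \emph{ordered setting}, $\P=\T$, the
\emph{admissible} subsets are the nonempty intervals, and blocks are consecutive
intervals. In the \emph{symmetric setting}, $\P=\C$ and every nonempty subset is
admissible. A partition is admissible if its parts are.

\subsection{Modules}

\begin{definition}
A nonempty set $M\subseteq I$ is a \emph{module} of an operation $H\in\C(I)$ if
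\[
H(t)=F(\max t_M,\,t_{I\setminus M})\,G(t_M)
\]
for some $F,G$ in $\C$. An operation of $\P(I)$, with $|I|\ge2$, is \emph{prime}
if its only admissible modules are $I$ and the singletons.
\end{definition}

\begin{lemma}\label{modules}
Let $H\in\C(I)$ be an operation.
\begin{enumerate}
\item A nonempty set $M$ is a module if and only if the nonzero functions
$H(s,\cdot)$ on $\RR^{I\setminus M}$, for $s\in\RR^M$ with $\max s=0$, are all
proportional.
\item If $H=F(G_1,\dots,G_k)$, then $H$ and the blocks determine $F$ and the
$G_j$. A union of blocks is a module of $H$ if and only if the corresponding set
of inputs is a module of $F$.
\item If $H\in\T(I)$ and $M$ is a module and an interval, then the two factors
$F$ and $G$ belong to $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is clearly necessary. Conversely, write $H(s,r)=G(s)\Phi(r)$
for $\max s=0$. The function $H$ is invariant under the increasing bijections of
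$\RR$ fixing $0$, so $\supp G$ is stable under squeezing at $0$. If $(0,r)$ and
$(0,r')$ have the same shape, so do $(s,r)$ and $(s,r')$ for $s\in\supp G$ close
enough to $0$. Hence $\Phi(r)=\Phi(r')$. The invariance of $H$ now shows that
$G(s)$ depends only on the shape of $s$. Extend both factors by translation.

(2) Choose $t\in\supp H$. For $s\in\RR^k$, translate each $t_{B_j}$ so that its
maximum becomes $s_j$. The value of $H$ at the new point is $F(s)$, up to a
nonzero constant. Varying $t_{B_j}$ with its maximum fixed gives $G_j$. The
first construction also shows that criterion (1) passes from $H$ to $F$. In the
other direction, use the associativity of composition.

(3) Let $m$ be the input of $F$ corresponding to $M$. Given arguments $s$ of $F$
and $r$ of $G$, form $t$ by replacing $s_m$ with $r$ squeezed at $s_m$. Then
$H(t)=F(s)G(r)$, so it suffices to show that the profiles of $s$ and $r$
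determine that of $t$. This is clear for the intervals inside $M$ or disjoint
from $M$. For another interval $B$, contract $B\cap M$ to $m$, and let $Z$ be
the set where $s$ is maximal on the contracted interval. The set where $t_B$ is
maximal is
\begin{itemize}
\item $Z$, if $m\notin Z$;
\item the set where $r_{B\cap M}$ is maximal, if $Z=\{m\}$;
\item $(Z\setminus\{m\})\cup\{i\in B\cap M: r_i=\max r\}$ otherwise.
\end{itemize}
All three depend only on the two profiles.
\end{proof}

Thus the primes are the operations of arity at least two that are not composites
of smaller operations of $\P$. They generate $\overline\P$, and every binary
operation is prime.

\subsection{Overlapping modules}

In the next two proofs, $a$, $b$, $c$ denote the maxima of the coordinates
indexed by $A$, $B$, $C$.

\begin{lemma}\label{union}
The union of two modules with nonempty intersection is a module.
\end{lemma}

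\begin{proof}
Let $M$ and $N$ be the modules, with inner factors $G\in\C(M)$ and $G'\in\C(N)$.
We may assume that $A=M\setminus N$, $B=M\cap N$ and $C=N\setminus M$ are
nonempty. Let $X$ be the set of $s\in\RR^{M\cup N}$ with $\max s=0$ and
$H(s,\cdot)\ne0$. For $s\in X$, we have $s_M\in\supp G$ and $s_N\in\supp G'$.

An \emph{$M$-move} replaces $s_M$ by any point of $\supp G$ with the same
maximum, and $N$-moves are defined similarly. A move multiplies $H(s,\cdot)$ by
a nonzero scalar, so it preserves $X$. By Lemma~\ref{modules}(1), it suffices to
connect any two points $s,s'\in X$ by moves. Suppose that
$\max s_M=\max s'_M=0$, and that some $r\in\supp G$ satisfies
\begin{equation}\label{link}
\max r=0,\qquad \max(r_B,s_C)=\max(r_B,s'_C).
\end{equation}
Then $s\to(r,s_C)\to(r,s'_C)\to s'$ is a sequence of three moves.

Assume first that $\supp G$ and $\supp G'$ each contain a point whose maximum is
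attained in $B$. One move then takes any point of $X$ to a point with $b=0$. For
two such points, $r=s_M$ satisfies \eqref{link}.

Otherwise, by symmetry, $a>b$ throughout $\supp G$, hence throughout $X$. Then
$c\le a$ on $X$, since if $c>a$, squeezing $s_N$ at $c$ would give $b>a$. So
$a=0$ on $X$. If $c=0$ at some point of $X$, then $c>b$ throughout $\supp G'$,
for otherwise an $N$-move would give $b=0$. In that case the symmetric argument
shows that $c=0$ on $X$. Therefore $c$ is either always zero or always negative
on $X$. In both cases, any $r\in\supp G$ squeezed enough at $0$ satisfies
\eqref{link}.
\end{proof}

An operation $F$ is \emph{rooted} at the input $i$ if $t_i=\max t$ for all
$t\in\supp F$.

\begin{lemma}\label{overlap}
Let $I=A\sqcup B\sqcup C$ with nonempty parts, and let
\[
H(t)=F(\max t_{A\cup B},t_C)\,G(t_{A\cup B})
\]
be an operation of which $B\cup C$ is also a module. If $F$ is not rooted at its
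first input, then $H=f(\alpha\odot\beta,\gamma)$, where $\alpha,\beta,\gamma$
are operations on $A,B,C$ and $f\in\{\succ_0,\succ_1,\odot\}$.
\end{lemma}

\begin{proof}
By hypothesis there is an identity
\begin{equation}\label{two}
F(\max(a,b),t_C)\,G(t_A,t_B)=F'(t_A,\max(b,c))\,G'(t_B,t_C).
\end{equation}
Since $F$ is not rooted at its first input, both sides are nonzero at some point
with $a,b<c$. Keep this $t_C$ fixed, and choose an interval $U=(c_0,c)$, with
$c_0>b$, that contains no coordinate of $t_C$. Moving $t_A$ into $U$ without
changing its shape does not affect the right-hand side. So the constant value of
$F(\cdot,t_C)$ on $U$ is nonzero. When all the coordinates of $t_A$ and $t_B$
lie in $U$, the two factors on the right depend only on the shape of $t_A$ and
on that of $t_B$, respectively. Every shape on $A\cup B$ occurs in $U$, so
$G=\alpha\odot\beta$.

Now let $t_C$ vary again. In \eqref{two}, take $t_B$ of a fixed shape in
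$\supp\beta$ and below all other coordinates. Then $G'(t_B,t_C)$ is a function
$\gamma(t_C)$ with $\gamma\in\C(C)$. Take $t_A$ of a fixed shape in
$\supp\alpha$, squeezed at $a$. Then $F'(t_A,c)$ depends only on the sign of
$a-c$. Hence $F(a,t_C)=f(a,c)\gamma(t_C)$ for a binary operation $f$, and
$H=f(\alpha\odot\beta,\gamma)$.

As $F$ is not rooted at its first input, we can scale $f$ so that $f(a,c)=1$ for
$a<c$. Let $\sigma$ and $\tau$ be its values for $a>c$ and $a=c$. By
Lemma~\ref{modules}(2), there are binary $f'$ and $g$ with
\[
f(\max(a,b),c)=f'(a,\max(b,c))\,g(b,c).
\]
Taking $a<b,c$ shows that we can scale $g$ to be $f$. Taking $b<a,c$ then gives
$f'=f$. The cases $a>b>c$, $a=b=c$ and $a=b>c$ yield $\sigma=\sigma^2$,
$\tau=\tau^2$ and $\sigma=\tau\sigma$. So $(\sigma,\tau)$ is $(0,0)$, $(0,1)$ or
$(1,1)$.
\end{proof}

\section{Generators and relations}

\subsection{Rooted operations}

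Let $\E(I)$ be the space of functions $e$ on $(-\infty,0]^I$ such that $e(t)$
depends only on the shape of $(0,t)$. Functions on disjoint sets of variables
can be multiplied, and \eqref{comp} defines $e(G_1,\dots,G_k)$ for $G_j$ in
$\C$. In arity one, let $\delta$ be the indicator of $0$, and let $\phi_\tau$
take the value $\tau$ at $0$ and $1$ elsewhere.

For $H\in\C(I)$, put $H^*=\delta(H)$. This function agrees with $H$ where
$\max t=0$, and it determines $H$. The functions $H^*$ are exactly the elements
of $\E(I)$ that vanish on the negative orthant $(-\infty,0)^I$.

For $e\in\E(I)$ and an extra variable $x$, define
\[
R_e(x,t)=L_e(t,x)=
\begin{cases} e\bigl((t_i-x)_{i\in I}\bigr)&\text{if }x\ge\max t,\\
0&\text{otherwise.}\end{cases}
\]
The two notations differ only by the position of $x$. Every operation rooted at
$x$ is of this form. For example, $R_\delta=L_\delta=\circ$,
$R_{\phi_\tau}={\prec_\tau}$ and $L_{\phi_\tau}={\succ_\tau}$. The definitions
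give
\begin{equation}\label{star}
\begin{aligned}
R_e(G,G_1,\dots,G_k)^*&=G^*\cdot e(G_1,\dots,G_k),\\
L_e(G_1,\dots,G_k,G)^*&=e(G_1,\dots,G_k)\cdot G^*.
\end{aligned}
\end{equation}

A nonzero $e\in\E(I)$ \emph{splits} along a partition of $I$ if it is a product
of functions of the variables in each part. It is \emph{irreducible} if it splits
along no admissible partition with two parts.

\begin{definition}
An operation $H$ of arity at least two is \emph{white} if $H^*$ is reducible. It
is \emph{red} if $H=G\odot G'$ along an admissible partition. It is \emph{grey}
if it is neither white nor red.
\end{definition}

\begin{lemma}\label{ufd}
A function that splits along two partitions splits along their common
refinement. Every nonzero element of $\E(I)$ is, in a unique way up to scalars,
a product of irreducible elements of $\E$ along an admissible partition.
Similarly, every operation is uniquely a $\odot$-product of operations that are
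not red.
\end{lemma}

\begin{proof}
The factor on a part is obtained, up to a scalar, by freezing the other variables
at a point of the support. Freezing preserves the splitting along any other
partition, which proves the first claim. To see that the factor lies in $\E$,
compare its values at two points of the same shape, taking the frozen point close
enough to $0$. The finest admissible splitting then gives the unique
factorization. For $\odot$, take the frozen point far below the two points
instead.
\end{proof}

We record two consequences of \eqref{star}. First, if $H^*$ splits along
$(N,I\setminus N)$, one of the two factors vanishes on the negative orthant, say
$H^*=G^*\ell$ with $G\in\C(N)$. Then $H$ is obtained by substituting $G$ at the
root of $R_\ell$. Thus:
\begin{itemize}
\item[(A)] A white operation has a proper module $N$, with $N$ and
$I\setminus N$ admissible, such that every point of its support attains its
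maximum in $N$.
\end{itemize}
Second, for a nonempty proper subset $B$ of $I$:
\begin{itemize}
\item[(B)] The set $\{x\}\cup B$ is a module of $R_e$ if and only if $e$ splits
along $(B,I\setminus B)$.
\end{itemize}
One direction of (B) follows from \eqref{star}, and the other by setting $x=0$.

Call $e$ a \emph{symbol} if $R_e$ is a prime of $\P$, and let $E$ be the set of
symbols up to scalars. In the ordered setting, this is equivalent to $L_e$ being
a prime of $\T$. Indeed, each of the conditions $R_e\in\T$ and $L_e\in\T$ says
that $e(t)$ depends only on the profile of $t$ and on whether $\max t=0$. The
modules avoiding $x$ are the same for both operations, and (B) takes care of the
others.

By (A) and \eqref{star}, the white primes are the $R_e$ and $L_e$ with $e\in E$.
The only red prime is $\odot$. Symbols are irreducible by (B). So $\circ$ is the
only prime that is both an $R_e$ and an $L_f$ in the ordered setting, and the
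only prime rooted at two inputs in the symmetric setting.

\subsection{The color of a composite}

\begin{proposition}\label{color}
Let $H=p(G_1,\dots,G_k)$ with $p$ prime. Then $H$ has exactly one color, that of
$p$. If $p$ is grey, then $H$ determines the blocks, $p$, and the $G_j$.
\end{proposition}

\begin{proof}
We first prove the following claim. \emph{Suppose that $p$ is not white, and that
a proper admissible module $N$ of $H$ is contained in no block. Then $p=\odot$,
and $H=\alpha\odot H'$ where $\alpha$ involves no input of $N$.}

By Lemma~\ref{union}, the union of the blocks meeting $N$ is an admissible module.
It contains at least two blocks, so it contains all of them, by
Lemma~\ref{modules}(2) and primality. Choose a block $M\not\subseteq N$. In the
ordered setting, it is the first or the last one. Put $A=M\setminus N$,
$B=M\cap N$ and $C=I\setminus M$. Then $B\cup C$ is the union of $N$ and the
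other blocks, hence a module. Since $p$ is not white, it is not rooted at the
input of $M$, and Lemma~\ref{overlap} gives $H=f(\alpha\odot\beta,\gamma)$. In
particular, $C$ is an admissible module. So $k=2$, and $p$ is $f$ up to the order
of its inputs. As $\succ_0$, $\succ_1$ and their mirror images are white,
$f=\odot$. This proves the claim.

If $p$ is white, so is $H$, by \eqref{star}. Conversely, suppose that $H$ is
white and $p$ is not, and take $N$ as in (A). If $N$ lies in a block, then $p$ is
rooted at that input, which is the first or the last one in the ordered setting.
This makes $p$ white. If $N$ lies in no block, then $H=\alpha\odot H'$ as in the
claim, and some point of $\supp H$ attains its maximum only outside $N$. Both
cases are contradictory.

Let $p$ be grey, and let $H=q(G'_1,\dots,G'_l)$ with $q$ prime. By the claim,
every block of $q$ lies in a block of $p$. Each block of $p$ is therefore a
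proper admissible module made of blocks of $q$, hence a single one. The two
composites have the same blocks, and Lemma~\ref{modules}(2) identifies them.

Finally, if $H$ is red, it is also a composite with top $\odot$. By the last two
paragraphs, $H$ is not white and $p$ is neither white nor grey. So $p=\odot$.
The converse is clear.
\end{proof}

\begin{lemma}\label{pendant}
Let $\ell=e(G_1,\dots,G_k)$ with $e\in E\setminus\{\delta\}$.
\begin{enumerate}
\item The function $\ell$ is not of the form $G^*$.
\item It determines the blocks, $e$, and the $G_j$.
\item It is irreducible, unless $e\in\{\phi_0,\phi_1\}$ and $G_1$ is red.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\ell$ vanishes on the negative orthant, so does $e$. Then $e=F^*$ and
$R_e=x\circ F$. Primality forces $e=\delta$.

(2) We have $R_\ell=R_e(x,G_1,\dots,G_k)$. Take an admissible module of $R_\ell$
avoiding $x$. The blocks that it meets form a proper admissible module, so there
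is only one such block. The blocks of $\ell$ are thus the maximal admissible
modules of $R_\ell$ avoiding $x$. Now apply Lemma~\ref{modules}(2).

(3) By (B), Lemma~\ref{modules}(2) and the irreducibility of $e$, the function
$\ell$ has no admissible splitting into two unions of blocks. Suppose that it
splits along an admissible partition $(D_1,D_2)$. Then some block $M$ meets both
parts. By (B) and Lemma~\ref{union}, both sets $\{x\}\cup D_i\cup M$ are modules
of $R_\ell$. By (B) and Lemma~\ref{ufd}, $\ell$ splits along
$(D_1\setminus M,\,M,\,D_2\setminus M)$, empty parts being omitted. If $M$ were
not the only block, this would give a forbidden splitting: separate $M$ from its
complement in the symmetric setting, and cut at one end of $M$ in the ordered
setting.

So $k=1$ and $e=\phi_\tau$ for some $\tau$. Restriction to the negative orthant
shows that $G_1$ is a $\odot$-product along $(D_1,D_2)$. It follows that
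$\phi_\tau(\max(a,b))$ is the product of a function of $a$ and a function of $b$.
The matrix $\bigl(\begin{smallmatrix}1&\tau\\ \tau&\tau\end{smallmatrix}\bigr)$
thus has rank one, and $\tau\in\{0,1\}$.
\end{proof}

\subsection{The relations}

In the ordered setting, the primes satisfy the following relations, in which
capital letters stand for lists of inputs:
\begin{align}
x\odot(y\odot z)&=(x\odot y)\odot z,\label{r1}\\
x\prec_\tau(y\odot z)&=(x\prec_\tau y)\prec_\tau z
 &&(\tau\in\{0,1\}),\label{r2}\\
(x\odot y)\succ_\tau z&=x\succ_\tau(y\succ_\tau z)
 &&(\tau\in\{0,1\}),\label{r3}\\
L_e(X,R_f(y,Z))&=R_f(L_e(X,y),Z)&&(e,f\in E),\label{r4}\\
x\circ L_e(Y,z)&=R_e(x,Y)\circ z&&(e\in E\setminus\{\delta\}).\label{r5}
\end{align}
The first is obvious. The others follow from \eqref{star} and from the equality
$\phi_\tau(\odot)=\phi_\tau\phi_\tau$ for $\tau\in\{0,1\}$. Note that \eqref{r4}
allows $e$ or $f$ to be $\delta$, so it includes the associativity of $\circ$.

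Let $S$ be a set of primes. An \emph{$S$-relation} is one of
\eqref{r1}--\eqref{r5} whose two sides involve only elements of $S$. A word on
$S$ is \emph{canonical} if it contains no left-hand side of an $S$-relation.

We order the words of a given arity first by their number of vertices $\odot$,
and then lexicographically by the depths of their leaves, read from right to
left. Remaining ties are broken by a path-lexicographic order \cite{DK} built on
a well-order of $S$. This gives a well-order compatible with composition. Every
left-hand side is larger than its right-hand side: it has more vertices $\odot$
in \eqref{r2} and \eqref{r3}, and a deeper last leaf in the other three cases.

\section{Decorated red and white trees}

\subsection{The trees and their values}

\begin{definition}
A \emph{decorated tree} is one of the following:
\begin{itemize}
\item a leaf;
\item a red node with at least two subtrees, none of which has a red root;
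\item a grey node, decorated by a grey prime, with one subtree for each input of
that prime;
\item a white node with at least two \emph{letters}, at least one of which is a
head.
\end{itemize}
There are two kinds of letters. A \emph{head} is a decorated tree whose root is
not white. A \emph{pendant} is a symbol $e\ne\delta$ with one subtree for each of
its inputs; if $e\in\{\phi_0,\phi_1\}$, this subtree must not have a red root.

In the ordered setting, subtrees and letters form sequences. In the symmetric
setting, the leaves are labelled, and the subtrees of a red node and the letters
of a white node form sets.
\end{definition}

The \emph{value} of a leaf is the identity. That of a red node is the
$\odot$-product of the values of its subtrees, and that of a grey node is their
composite under its prime. A head of value $G$ contributes $G^*$, and a pendant
whose subtrees have values $G_1,\dots,G_k$ contributes $e(G_1,\dots,G_k)$. The
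value of a white node is the operation $H$ such that $H^*$ is the product of the
contributions of its letters. It exists because there is at least one head.

For example, $((x_1\odot x_2)\circ x_3)\prec(x_4\odot x_5)$ is the value of a
white node with four letters. Its heads are a red node on the leaves $1,2$ and
the leaf $3$. Its pendants are $\phi_0$ on the leaf $4$ and $\phi_0$ on the
leaf $5$.

\begin{proposition}\label{inj}
In both settings, distinct decorated trees have distinct values.
\end{proposition}

\begin{proof}
By Proposition~\ref{color}, the value $H$ of a tree has the color of its root and
no other. We recover the root and the values of its subtrees, and conclude by
induction. For a grey root, this is Proposition~\ref{color}. For a red root, it
is Lemma~\ref{ufd}.

For a white root, the contributions of the letters are irreducible: by definition
for the heads, and by Lemma~\ref{pendant}(3) for the pendants. They are therefore
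the irreducible factors of $H^*$. Lemma~\ref{pendant}(1) distinguishes heads from
pendants, and Lemma~\ref{pendant}(2) recovers the symbol of each pendant and the
values of its subtrees.
\end{proof}

\subsection{The main theorem}

We work in the ordered setting, with a set $S$ of primes. A pendant with symbol
$e$ is \emph{left} if $L_e\in S$, and \emph{right} if $R_e\in S$. It can be both.

\begin{definition}\label{Stree}
A decorated tree is an \emph{$S$-tree} if:
\begin{enumerate}
\item its grey nodes are decorated by elements of $S$;
\item it has no red node, unless $\odot\in S$;
\item each white node has only one head, unless $\circ\in S$;
\item in each white node, the pendants before the first head are left, those
after the last head are right, and those between two consecutive heads consist
of some right pendants followed by some left pendants.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
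Let $S$ be any set of primes of the tridendriform operad, over any field.
\begin{enumerate}
\item The set-operad $\gen S$ is presented by the generators $S$ and the
$S$-relations.
\item These relations form a quadratic Gr\"obner basis, and $\gen S$ is Koszul.
\item The value map is a bijection from the $S$-trees to $\gen S$.
\end{enumerate}
In particular, $\overline\T$ is presented by its primes and the relations
\eqref{r1}--\eqref{r5}, and is in bijection with the set of all decorated trees.
\end{theorem}

\begin{proof}
By Propositions~\ref{criterion} and~\ref{inj}, it suffices to construct a
value-preserving bijection between canonical words and $S$-trees. We do so by
induction on the arity, in such a way that the root of the tree has the color of
the top of the word. Let $w$ be a canonical word other than a leaf.

A grey top gives a grey node. If the top is $\odot$, then by \eqref{r1} we have
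$w=(\cdots(w_1\odot w_2)\cdots)\odot w_r$, where no $w_j$ has top $\odot$. This
gives a red node. Both constructions are reversible.

Suppose now that the top is white. An \emph{atom} is a leaf or a word whose top
is not white. A \emph{chain} is a word obtained from an atom by zero or more
steps $u\mapsto L_e(\dots,u)$ with $e\ne\delta$. By \eqref{r4}, the last input of
a vertex $L_e$ never carries a vertex $R_f$, even if $e$ or $f$ is $\delta$. So
this input always carries a chain. Descending along first inputs for as long as
the vertex is some $R_f$, we see that $w$ is built from a chain by steps of two
kinds:
\[
u\mapsto R_f(u,\dots)\quad(f\ne\delta),\qquad\qquad
u\mapsto u\circ v\quad(v\text{ a chain}).
\]
Read this construction from left to right. Record a head for the atom of each
chain, and a pendant for each of the steps $L_e$ and $R_f$ with $e,f\neq\delta$.
By \eqref{r2} and \eqref{r3}, no pendant $\phi_0$ or $\phi_1$ has a red subtree.
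We obtain an $S$-tree with a white root, which has the same value as $w$ by
\eqref{star}.

To reverse the construction, one only has to decide whether each pendant is
attached by $L_e$ or by $R_e$. Before the first head it must be $L_e$, and after
the last head it must be $R_e$. Between two consecutive heads, the pendants
attached by $R_e$ come first. Avoiding \eqref{r5} means that the first pendant
attached by $L_e$, if there is one, is not right. The change of side therefore
occurs exactly at the first pendant that is not right. By
Definition~\ref{Stree}, this rule turns every $S$-tree with a white root into a
canonical word on $S$, and it is inverse to the construction above.

For the last assertion, take for $S$ the set of all primes. Every decorated tree
is then an $S$-tree.
\end{proof}

\begin{note}\label{scalars}
Choose a function representing each symbol and each grey prime, and keep
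$\delta$, $\phi_\tau$ and $\odot$ as defined above. Relations
\eqref{r1}--\eqref{r5} then hold exactly, and not only up to scalars. The closure
in $\T$ of the resulting representatives of $S$ is a quotient of the operad
presented in Theorem~\ref{main}, and it maps onto $\gen S$. So it is isomorphic
to $\gen S$.
\end{note}

\begin{note}
There are relations involving primes of higher arity. For instance,
\[
p(x,y,z)=(x\circ y)\succ z+(x\prec y)\circ z
\]
is a white prime, and \eqref{r4} gives $p(x,y,z\prec w)=p(x,y,z)\prec w$.
\end{note}

\section{Remarkable sub-operads}

\subsection{Generating series}

Let $S$ be a finite set of primes, and let $F(x)$ be the ordinary generating
series of $\gen S$. Let $\epsilon$ be $1$ if $\odot\in S$ and $0$ otherwise, and
define $\kappa$ in the same way for $\circ$. Put $Q=\epsilon F^2/(1+F)$. Give
weight $F-Q$ to the symbols $\phi_0$ and $\phi_1$, and weight $F^k$ to any other
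symbol or grey prime of arity $k$.

Let $\lambda$, $\rho$, $\mu$ be the total weights of the symbols $e\ne\delta$
such that, respectively, $L_e\in S$, $R_e\in S$, or both. Let $\gamma$ be the
total weight of the grey primes in $S$.

\begin{corollary}\label{series}
The series $F$ is the compositional inverse of a rational function:
\[
x=\frac{F(1-\lambda)(1-\rho)}{1+\kappa(1-\mu)F}-Q-\gamma .
\]
\end{corollary}

\begin{proof}
If $\odot\in S$, every tree corresponds to a nonempty sequence of trees with
non-red roots. It follows that $Q$ counts the trees with a red root. So
$A=x+Q+\gamma$ counts the heads. Cutting at the first pendant that is not right,
we find that the sequences allowed between two heads are counted by
\[
\Gamma=\frac1{1-\rho}\Bigl(1+\frac{\lambda-\mu}{1-\lambda}\Bigr)
=\frac{1-\mu}{(1-\lambda)(1-\rho)}.
\]
Viewing a tree whose root is not white as a lone head, we get
\[
F=\frac{A}{(1-\lambda)(1-\rho)(1-\kappa\Gamma A)}.
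\]
It remains to solve for $A$.
\end{proof}

\subsection{Binary generators}

The white binary operations are $\circ$, the $\prec_\tau$ and the $\succ_\tau$.
All the others except $\odot$ are grey, and so occur in no relation.

For $S=\{\prec,\circ,\succ,\odot\}$ and $K=\mathbb{Q}$, the closure is the operad
$\FF_4$ of \cite{CHN}. There are eight $S$-relations. Heads are leaves or red
subtrees, and pendants are non-red subtrees. Regard the leaves that are heads as
labels of their white node, and the other leaves as white nodes with one label.
The $S$-trees then become recursively labelled red and white trees, and we
recover the main theorem of \cite{CHN}. Corollary~\ref{series} gives
$x=F(1-2F)/(1+2F)$.

Adding $\prec_1$ and $\succ_1$ gives $\FF_6$, with sixteen relations. This proves
the presentation sketched in \cite[Section 7]{CHN}. The only remaining sum of
distinct generators is ${\prec}+{\succ}$, which is grey. The closure of all seven
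sums therefore has the same sixteen relations, and
\[
x=F\,\frac{1-3F-F^2+F^3}{1+3F+F^2-F^3}-F^2 .
\]
Its first cardinalities are $1,\,7,\,82,\,1195,\,19500$.

\subsection{The dendriform operad}

\begin{corollary}
The set-operad of nonzero dendriform operations up to scalars is the free product
of the operad of noncrossing plants, generated by the two dendriform products and
their sum, and of the free set-operad on all the other indecomposable operations.
\end{corollary}

\begin{proof}
For $H\in\C(n)$, break ties in favor of the rightmost input by setting
\[
H^+(t)=H(t_1+\eta,t_2+2\eta,\dots,t_n+n\eta),\qquad \eta>0\text{ small}.
\]
This map is idempotent and commutes with composition along intervals. Its fixed
points in $\T$ form a linear sub-operad $\D$. It contains $\prec_0$ and
$\succ_1$, which satisfy the dendriform relations and have sum $\odot$.

An element of $\D$ is determined by its values at the points with distinct
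coordinates. The profiles of these points are the planar binary trees, and their
indicators are restrictions of composites of $\prec_0$ and $\succ_1$. Since the
dendriform operad has a basis of planar binary trees \cite{Lo}, it is isomorphic
to $\D$.

If a nonzero composite of elements of $\T$ lies in $\D$, then
Lemma~\ref{modules}(2) shows that each factor $G$ satisfies $G^+=cG$ with
$c\neq0$. Idempotence gives $c=1$. So $\overline\D=\gen S$, where $S$ is the set
of primes of $\T$ lying in $\D$, and these are the indecomposable operations of
$\D$.

It remains to find the white elements of $S$. Let $\bar e\in\C$ agree with $e$ on
the negative orthant. If $R_e^+=R_e$, then $e$ vanishes where $\max t=0$, so
$e=\phi_0(\bar e)$. If $L_e^+=L_e$, the value of $L_e(t,x)$ is the same for
$x=\max t$ as for $x>\max t$, so $e=\phi_1(\bar e)$. By primality, the only white
elements of $S$ are $\prec_0$ and $\succ_1$. All the $S$-relations therefore
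involve only $\prec_0$, $\succ_1$ and $\odot$, which generate the operad of
noncrossing plants \cite{Ch}.
\end{proof}

\section{Symmetric operads}

We now work in the symmetric setting. The operations $\odot$ and $\circ$ are
commutative, and $L_e$ is a relabelling of $R_e$. By \eqref{star}, we have
\begin{align}
(x\odot y)\odot z&=x\odot(y\odot z),\label{s1}\\
x\prec_\tau(y\odot z)&=(x\prec_\tau y)\prec_\tau z
 &&(\tau\in\{0,1\}),\label{s2}\\
R_f(R_e(x,Y),Z)&=R_e(R_f(x,Z),Y)&&(e,f\in E).\label{s3}
\end{align}
Let $S$ be a set of primes of $\overline\C$, stable under relabelling. Define
$S$-trees by conditions (1)--(3) of Definition~\ref{Stree}, and by the condition
that $R_e\in S$ for the symbol $e$ of every pendant.

\begin{theorem}\label{mainsym}
The symmetric set-operad $\gen S$ is presented by the species $S$ and those of
the relations \eqref{s1}--\eqref{s3} that involve only elements of $S$. It has a
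quadratic Gr\"obner basis and is Koszul. The value map is a bijection from the
labelled $S$-trees to $\gen S$. In particular, this holds for $\overline\C$
itself.
\end{theorem}

\begin{proof}
We use the underlying shuffle operad, with an order in the style of \cite{Do}.
In a word with leaves $1,\dots,n$, let $d_i$ be the number of vertices on the
path from the root to the leaf $i$, and let $c_i$ be the number of those
decorated by $\circ$ or $\odot$. Compare words lexicographically by
\[
(c_1,\dots,c_n,-d_1,\dots,-d_n),
\]
and break ties by a path-lexicographic order. The numbers $c_i$ and $d_i$ add
along paths under composition, and a shuffle composition puts the smallest leaf
of the inserted word in the place of the leaf that it replaces. So this
well-order is compatible with composition.

The relations give the following rules, in which $e,f\ne\delta$, the sign $\star$
stands for $\circ$ or $\odot$, and $x_1<x_2<x_3$:
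\begin{align*}
(x_1\star x_2)\star x_3&\to x_1\star(x_2\star x_3),\\
(x_1\star x_3)\star x_2&\to x_1\star(x_2\star x_3),\\
x\prec_\tau(y\odot z)&\to(x\prec_\tau y)\prec_\tau z
 &&(\tau\in\{0,1\},\ y<z),\\
R_e(x,Y)\circ z&\to R_e(x\circ z,Y),\\
R_f(R_e(x,Y),Z)&\to R_e(R_f(x,Z),Y)&&(\min Z<\min Y).
\end{align*}
The first four rules decrease $(c_i)$. The last one preserves $(c_i)$ and
decreases $(-d_i)$. Each rule has its right-hand side on $S$ as soon as its
left-hand side is.

Consider a word on $S$ that contains no left-hand side. Each maximal connected
set of vertices $\odot$, or of vertices $\circ$, is a right comb whose arguments
are sorted by their smallest leaves. If the top is white, the word is obtained
from an atom, or from such a $\circ$-comb of atoms, by applying operations $R_e$
with $e\neq\delta$, in increasing order of the smallest leaves of the new
arguments. The non-root argument of $\prec_0$ or $\prec_1$ never has top $\odot$.

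Recording atoms as heads and the operations $R_e$ as pendants, we obtain as in
Theorem~\ref{main} an $S$-tree with the same value. Since all the orders are
prescribed, this is a bijection. Propositions~\ref{criterion} and~\ref{inj}
finish the proof.
\end{proof}

As in Note~\ref{scalars}, one need not divide by scalars when the
representatives, normalized as there, are stable under relabelling. This is the
case for sums of distinct generators.

\begin{corollary}
The symmetric operad $\mathrm{RW}^\Sigma$ of labelled red and white trees of
\cite{CHN} is presented by two commutative associative products $\odot$ and
$\circ$ and an operation $\prec$, subject to
\[
(x\prec y)\prec z=x\prec(y\odot z),\qquad (x\prec y)\circ z=(x\circ z)\prec y .
\]
It is Koszul. So are the operad of shrubs and the symmetric version of $\FF_6$.
\end{corollary}

\begin{proof}
By \cite{CHN}, these three operads are the symmetric closures of
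$\{\prec,\circ,\odot\}$, $\{\prec,\odot\}$ and $\{\prec,\prec_1,\circ,\odot\}$ in
the commutative tridendriform operad. In the first case, the instance
$e=f=\phi_0$ of \eqref{s3} follows from \eqref{s2} and the commutativity of
$\odot$. The other relations are those of the statement.
\end{proof}

\section{More general generators}

We return to the ordered setting, and show that finite sets of composite
operations can behave very differently from sets of primes.

\subsection{Pairs of words}

Let $W=\{0,1\}^*$ be the free monoid on two letters, with unit $\varepsilon$. For
$m=(u_1\cdots u_r,\,v_1\cdots v_s)\in W\times W$, put $|m|=r+s$, and define an
operation $g_m$ of arity $|m|+1$ by
\[
g_m^*=\phi_{u_1}\cdots\phi_{u_r}\,\delta\,\phi_{v_s}\cdots\phi_{v_1}.
\]
It lies in $\FF_6$. Call the input of $\delta$ \emph{central}. By \eqref{star},
substituting $g_{m'}$ into the central input of $g_m$ gives $g_{mm'}$.

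Let $U$ be a finite subset of $W\times W$ that does not contain the unit. Let $M$
be the submonoid that it generates, and let $\O_U=\gen{g_u:u\in U}$.

\begin{lemma}\label{spine}
Every element of $\O_U$ is obtained, in exactly one way, by substituting elements
of $\O_U$ into the non-central inputs of some $g_m$ with $m\in M$.
\end{lemma}

\begin{proof}
For existence, follow the central inputs from the top of a word. Every element of
$\O_U$ is the identity or is white, so none is red. For $m\ne(\varepsilon,
\varepsilon)$, the expression in the statement therefore describes the white root
of a decorated tree. Uniqueness follows from Proposition~\ref{inj}.
\end{proof}

Three consequences follow. The words on the generators with value $g_m$
correspond to the factorizations of $m$ over $U$. By induction on the arity, the
$g_u$ generate $\O_U$ freely if and only if $U$ is a \emph{code}, meaning that
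all factorizations over $U$ are unique. Finally, the generating series of $\O_U$
satisfies
\begin{equation}\label{FM}
F=x\,M(F),\qquad\text{where } M(z)=\sum_{m\in M}z^{|m|}.
\end{equation}

\subsection{Three obstructions}

\begin{theorem}\label{wild}
The following hold in the tridendriform operad, over any field.
\begin{enumerate}
\item The closure of the four operations
\[
x\succ_0y,\qquad x\succ_0(y\succ_1z),\qquad x\succ_1(y\succ_1z),\qquad
x\succ_1(y\succ_0z)
\]
is not finitely presented.
\item There are twelve operations whose closure has a transcendental generating
series.
\item No algorithm decides whether thirteen given elements of $\FF_6$ generate
their closure freely.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This closure is $\O_U$ for $U=\{0,01,11,10\}\times\{\varepsilon\}$. For every
$n\geq0$, we have
\[
0\cdot(11)^n\cdot10=01\cdot(11)^n\cdot0 .
\]
A proper run of consecutive factors on the left has product $01^{2j}$, $1^{2j}$
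or $1^{2j+1}0$, and each of these has only one factorization over $U$. So no
relation of smaller arity can modify the corresponding word of the operad. Every
presentation on these generators thus has relations of unbounded arity. Finite
presentability does not depend on the finite generating set.

(2) We use the device of two staggered factorizations, which is familiar from
reductions of Post's problem \cite{CHK,CN}. Take the alphabet
$\{s,t,a,\bar a,b,\bar b,c,\bar c\}$ for the first coordinate and
$\{\langle,\rangle,p,q\}$ for the second. In each alphabet, encode the letters by
distinct binary words of length three. Let $U$ consist of five \emph{vertices}
\[
(s,\langle),\quad(a\bar a,p),\quad(b\bar b,q),\quad(c\bar c,p),\quad(t,q\rangle)
\]
and seven \emph{edges}
\[
(sb,\langle qpq),\quad(\bar ba,pp),\quad(\bar aa,pp),\quad(\bar ab,q),\quad
(\bar bc,\varepsilon),\quad(\bar cc,\varepsilon),\quad(\bar ct,\rangle).
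\]
They form a directed graph on $s,a,b,c,t$. Its paths from $s$ to $t$ are
\[
s\,b\,a^{n_1}b\cdots a^{n_k}b\,c^{n_{k+1}}\,t,\qquad k\ge0,\quad n_i\ge1 .
\]
The product of the vertices of such a path and the product of its edges have the
same first coordinate. Their second coordinates are
\[
\langle\,q\,p^{n_1}q\cdots p^{n_{k+1}}q\,\rangle
\qquad\text{and}\qquad
\langle\,q\,p\,q\,p^{2n_1}q\cdots p^{2n_k}q\,\rangle .
\]
These agree if and only if $n_i=2^{i-1}$ for all $i$. Let $V_k$ and $V'_k$ be the
sequences of vertices and of edges of this special path. After encoding, their
common product has length $18\cdot2^k+9k+15$.

Consider two factorizations of the same element of $M$, and look at the first
coordinates. After a common cut, they can diverge only if one uses $s$ and the
other uses $sb$. From then on, one is forced to use vertices and the other edges,
until they meet again just after a letter $t$. So they differ only on disjoint
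segments, each of which is a path from $s$ to $t$, read by vertices in one
factorization and by edges in the other.

Each generator contains as many letters $\langle$ as letters $s$, and as many
letters $\rangle$ as letters $t$. The second coordinate of such a segment runs
from the bracket $\langle$ matching its $s$ to the bracket $\rangle$ matching its
$t$. It is therefore the same in both factorizations, and the segment is a pair
$(V_k,V'_k)$.

Replacing $V_k$ by $V'_k$ creates no new $V_j$. So every element of $M$ has
exactly one factorization avoiding all the $V_k$. Two occurrences of sequences
$V_k$ cannot overlap, since $s$ and $t$ occur only at their ends. By
inclusion--exclusion,
\[
\frac1{M(z)}=1-\sum_{u\in U}z^{|u|}+\sum_{k\ge0}z^{18\cdot2^k+9k+15}.
\]
By Hadamard's gap theorem, this series has the unit circle as a natural boundary,
so it is not algebraic. By \eqref{FM}, the compositional inverse of $F$ is
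$z/M(z)$. Hence $F$ is not algebraic either.

(3) It is undecidable whether a given subset of $W\times W$ with thirteen
elements is a code \cite[Section 7]{CN}. A set containing the unit is never a
code. For any other set $U$, we have seen that $U$ is a code if and only if the
$g_u$ generate $\O_U$ freely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHK} J. Cassaigne, T. Harju and J. Karhum\"aki,
\emph{On the undecidability of freeness of matrix semigroups},
Internat. J. Algebra Comput. 9 (1999), 295--305.

\bibitem{CN} J. Cassaigne and F. Nicolas,
\emph{On the decidability of semigroup freeness},
RAIRO Theor. Inform. Appl. 46 (2012), 355--399; arXiv:0808.3112.

\bibitem{Ch} F. Chapoton,
\emph{The anticyclic operad of moulds},
Int. Math. Res. Not. (2007); arXiv:math/0609436.

\bibitem{Arb} F. Chapoton,
\emph{Une op\'erade anticyclique sur les arbustes},
Ann. Math. Blaise Pascal 17 (2010), 17--45; arXiv:0902.2144.

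\bibitem{CG} F. Chapoton and S. Giraudo,
\emph{Enveloping operads and bicolored noncrossing configurations},
Exp. Math. 23 (2014), 332--349; arXiv:1310.4521.

\bibitem{CHN} F. Chapoton, F. Hivert and J.-C. Novelli,
\emph{A set-operad of formal fractions and dendriform-like sub-operads},
J. Algebra 465 (2016), 322--355; arXiv:1307.0092.

\bibitem{Do} V. Dotsenko,
\emph{Word operads and admissible orderings},
Appl. Categ. Structures 28 (2020), 595--600.

\bibitem{DK} V. Dotsenko and A. Khoroshkin,
\emph{Gr\"obner bases for operads},
Duke Math. J. 153 (2010), 363--396.

\bibitem{Gi} S. Giraudo,
\emph{Operads of decorated cliques II: Noncrossing cliques},
S\'em. Lothar. Combin. 79 (2023), Article B79h; arXiv:2402.01500.

\bibitem{Ho} E. Hoffbeck,
\emph{A Poincar\'e--Birkhoff--Witt criterion for Koszul operads},
Manuscripta Math. 131 (2010), 87--110.

\bibitem{Lo} J.-L. Loday,
\emph{Dialgebras}, in: Dialgebras and related operads,
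Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{LoQS} J.-L. Loday,
\emph{On the algebra of quasi-shuffles},
Manuscripta Math. 123 (2007), 79--93.

\bibitem{LR} J.-L. Loday and M. Ronco,
\emph{Trialgebras and families of polytopes},
Contemp. Math. 346 (2004), 369--398.

\bibitem{Me} M. A. M\'endez,
\emph{Set operads in combinatorics and computer science},
SpringerBriefs in Mathematics, Springer, 2015.

\bibitem{MNT} F. Menous, J.-C. Novelli and J.-Y. Thibon,
\emph{Mould calculus, polyhedral cones, and characters of combinatorial Hopf
algebras}, Adv. in Appl. Math. 51 (2013), 177--227; arXiv:1109.1634.

\bibitem{MR} R. H. M\"ohring and F. J. Radermacher,
\emph{Substitution decomposition for discrete structures and connections with
combinatorial optimization}, Ann. Discrete Math. 19 (1984), 257--356.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
\emph{Construction de trig\`ebres dendriformes},
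C. R. Math. Acad. Sci. Paris 342 (2006), 365--369.

\end{thebibliography}

\end{document}
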